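\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\din}{\mathsf{d}^{\mathrm{in}}}
\newcommand{\Win}{W_2^{\mathrm{in}}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}

\title[The Wasserstein space of hypersurfaces]{A short proof that the Wasserstein space of hypersurfaces is complete and geodesic}
\author{Claude}
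\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why can two complex projective hypersurfaces of the same degree, however singular, be deformed into each other at a finite transport cost? This is the difficult point in the theorem of Antonini, Cavalletti and Lerario that the inner Wasserstein distance between hypersurfaces is finite, complete and geodesic. We give a short proof of their theorem by writing down the deformation. The curve $p(z_0,tz_1,\ldots,tz_n)$ contracts a hypersurface onto a multiple hyperplane, and Euler's identity shows that it is Lipschitz.

With the same tools we recover the K\"ahler metric that induces the distance outside the discriminant. We also give a short proof of Yang's compactness theorem and H\"older estimate, with a constant independent of the dimension and of the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

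\section{Introduction}

Why is there always a deformation of finite transport cost between two hypersurfaces of the same degree in $\CP^n$? The question comes from the work of P.~Antonini, F.~Cavalletti and A.~Lerario \cite{ACL}, who used optimal transport to turn the set of these hypersurfaces into a complete geodesic space. We answer it with one explicit curve of polynomials, and obtain in this way a short proof of their main theorem.

The cost is measured by the \emph{Wasserstein distance} between Borel probability measures on $\CP^n$,
\[
W_2(\mu_0,\mu_1):=\inf_{\xi}\left(\int\sfd_{\mathrm{FS}}(x,y)^2\,\xi(\dd x\,\dd y)\right)^{1/2}.
\]
Here $\xi$ ranges over the \emph{transport plans}, that is, the probability measures on $\CP^n\times\CP^n$ with marginals $\mu_0$ and $\mu_1$. The resulting metric space $\mathscr{P}_2(\CP^n)$ carries the topology of weak convergence \cite[Theorem 6.9]{Villani}.

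We normalize the Fubini--Study distance $\sfd_{\mathrm{FS}}$ as in \cite{ACL}. Points of $\CP^n$ are represented by unit vectors $z\in\C^{n+1}$, and the tangent space at $[z]$ is $z^\perp$ with the Hermitian product $\langle a,b\rangle=\sum a_j\overline{b_j}$. Thus $\vol(\CP^k)=\pi^k/k!$. The K\"ahler form is\footnote{We take minus the imaginary part of a Hermitian metric as its K\"ahler form, so that the form is positive. The opposite sign is used in \cite{ACL}.} $\omega=-\mathrm{Im}\langle\cdot,\cdot\rangle$.

\subsection{Moving one hypersurface to another}
The idea is already visible for $n=1$. Take a polynomial with roots $\lambda_1,\ldots,\lambda_d\in\C$ and multiply all its roots by $t\in[0,1]$. At $t=0$ the roots collide, yet their speed never exceeds $\max_j|\lambda_j|$. So every polynomial is joined to $z^d$ at finite cost, and any two polynomials can be joined by passing through $z^d$. We will do the same in every dimension.

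\subsubsection{Hypersurfaces as measures}
Fix $n,d\geq1$. Let $H_{n,d}$ be the space of complex homogeneous polynomials of degree $d$ in $z_0,\ldots,z_n$, and let $P_{n,d}$ be its projectivization. We use the same letter for a nonzero polynomial $p$ and for its class, and we write $Z(p)\subset\CP^n$ for its zero set. We call $p$ \emph{regular} if $\nabla p:=(\partial_0p,\ldots,\partial_np)$ does not vanish on $Z(p)$. By Euler's identity
\[
\sum_{j=0}^nz_j\,\partial_jp(z)=d\cdot p(z),
\]
the gradient of a regular polynomial vanishes nowhere on $\C^{n+1}\setminus\{0\}$. The polynomials that are not regular form a proper algebraic subset $\Delta_{n,d}\subset P_{n,d}$, the \emph{discriminant}.

If $p=f_1^{m_1}\cdots f_k^{m_k}$ with the $f_j$ irreducible and pairwise coprime, set
\begin{equation}\label{eq:mu}
\mu(p):=\frac1\kappa\sum_{j=1}^km_j\,\vol_{Z(f_j)},\qquad \kappa:=d\cdot\vol(\CP^{n-1}),
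\end{equation}
where $\vol_{Z(f_j)}$ is the Riemannian volume measure of the smooth part of $Z(f_j)$. This is the measure used in \cite{ACL}, and $\mu$ embeds $P_{n,d}$ in $\mathscr{P}_2(\CP^n)$ (Lemma~\ref{lem:embedding}).

\subsubsection{The inner Wasserstein distance}
Let $I=[0,1]$. A curve $\gamma:I\to P_{n,d}$ is \emph{admissible} if $\mu_t:=\mu(\gamma(t))$ is absolutely continuous in $\mathscr{P}_2(\CP^n)$ and its metric speed $|\dot\mu_t|$ is square integrable (see Section~\ref{sec:inner}). Its \emph{energy}, and the \emph{inner Wasserstein distance}, are
\[
\en(\gamma):=\int_I|\dot\mu_t|^2\,\dd t,\qquad \Win(p,p'):=\inf_\gamma\en(\gamma)^{1/2},
\]
where $\gamma$ ranges over the admissible curves from $p$ to $p'$. The main theorem is the following \cite[Theorem 1.4]{ACL}.

\begin{theorem}[The space of hypersurfaces is complete and geodesic]\label{thm:main}
The function $\Win$ is a finite distance on $P_{n,d}$, and $(P_{n,d},\Win)$ is complete. Any $p,p'\in P_{n,d}$ are joined by an admissible curve $\gamma$ of least energy, which satisfies
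\[
\Win(\gamma(s),\gamma(t))=|t-s|\,\Win(p,p')\qquad\text{for all }s,t\in I.
\]
\end{theorem}

Once $\Win$ is known to be finite, the rest is general metric geometry. In \cite{ACL} finiteness takes three steps. A Hamiltonian version of Thom's Isotopy Lemma moves the measures along curves of regular polynomials. The continuity equation and the tangent spaces of $\mathscr{P}_2(\CP^n)$ then give the metric speed. Finally, a semialgebraic selection of fastest points and a reparametrization control the energy near the discriminant.

Two recent works treat more general spaces of cycles. J.~Yang \cite{Yang} works with Chow varieties: he proves that the metric has a H\"older continuous K\"ahler potential, and converts this into a bound on distances. F.~Cavalletti, L.~Cecchi and A.~Lerario \cite{CCL} extend Theorem~\ref{thm:main} to analytic cycles in compact K\"ahler manifolds, with a finiteness proof that draws on geometric measure theory. Both papers compute the metric speed by showing that the normal velocity is the minimal solution of the continuity equation.

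\subsubsection{The contraction onto a hyperplane}
Our proof follows the one--dimensional picture. Choose unitary coordinates with $p(1,0,\ldots,0)\neq0$ and set
\begin{equation}\label{eq:contraction}
p_t(z):=p(z_0,tz_1,\ldots,tz_n),\qquad t\in I.
\end{equation}
This curve joins $z_0^d$ to $p$ in $P_{n,d}$. For $n>1$ the linear maps that carry $Z(p)$ to $Z(p_t)$ distort volume, so they do not transport the measures. This is repaired by keeping only the normal component of the velocity: the resulting flow preserves volume (Proposition~\ref{prop:flow}). Euler's identity bounds the normal velocity uniformly in $t$, so that $\mu(p_t)$ is a Lipschitz curve (Proposition~\ref{prop:contraction}). The bound depends only on the distance from $[1,0,\ldots,0]$ to $Z(p)$, hence it passes to singular $p$ by continuity. No analysis of singularities is needed, and from optimal transport we use only the definition of $W_2$ and its topology.

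Both constructions are classical. The degeneration \eqref{eq:contraction} is projection from a point, used for instance by H.~B.~Lawson \cite{Lawson} to study the topology of cycle spaces. The normal flow is symplectic parallel transport \cite[Chapter 6]{MS}, and its infinitesimal form is the continuity equation of \cite{Yang,CCL}. Our contribution is the observation that together they give a Lipschitz curve, and therefore prove Theorem~\ref{thm:main}.

\subsection{The K\"ahler metric outside the discriminant}
The second half of the picture in \cite{ACL} describes $\Win$ near regular polynomials. For $p$ regular and $q_1,q_2\in H_{n,d}$, put
\[
\h_p(q_1,q_2):=\int_{Z(p)}\frac{q_1(z)\overline{q_2(z)}}{\|\nabla p(z)\|^2}\,\vol_{Z(p)}(\dd z).
\]
Let $V:=\{(p,x)\,|\,x\in Z(p)\}\subset P_{n,d}\times\CP^n$, with projections $\pi_1,\pi_2$ onto the two factors, and let $(\pi_1)_*$ denote integration along the fibers of $\pi_1$.

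\begin{theorem}[The Riemannian structure]\label{thm:kahler}
On $P_{n,d}\setminus\Delta_{n,d}$ the following hold.
\begin{enumerate}
\item The form $\h$ defines a smooth K\"ahler metric of Weil--Petersson type: its K\"ahler form is $(\pi_1)_*\pi_2^*(\omega^n/n!)$.
\item Every $\mathscr{C}^1$ curve $\gamma(t)=p_t$ is admissible, and $\en(\gamma)=\kappa^{-1}\int_I\h_{p_t}(\dot p_t,\dot p_t)\,\dd t$.
\item Near each point, $\Win$ is the Riemannian distance of $\kappa^{-1}\mathrm{Re}\,\h$. In particular, on each compact subset, $\Win$ is at most a constant times the Fubini--Study distance of $P_{n,d}$.
\end{enumerate}
\end{theorem}

These are Theorems 1.6, 1.3 and 1.5 of \cite{ACL}, with (3) in the more precise form given in \cite{CCL}. For (1) we repeat the short computation of \cite{ACL}. For (2) and (3), the normal flow bounds $W_2$ from above. The matching lower bound holds because mass starting at a point of $Z(p)$ must travel at least as far as the nearest point of $Z(p')$. This replaces the theory of Wasserstein tangent spaces.

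\subsection{Pencils and a compactness result}
The compactness of $(P_{n,d},\Win)$ was left open in \cite{ACL}. It was proved by Yang \cite{Yang}, together with a H\"older estimate whose exponent $1/d$ he showed to be sharp. The normal flow also leads quickly to this result. Write $\|p\|_\infty$ for the maximum of $|p|$ on the unit sphere.

\begin{theorem}[Compactness, with a universal constant]\label{thm:holder}
If $p,p'\in H_{n,d}$ and $\|p\|_\infty=\|p'\|_\infty=1$, then
\[
\Win(p,p')\leq2\sqrt\pi\,\|p-p'\|_\infty^{1/d}.
\]
In particular $(P_{n,d},\Win)$ is compact, and its diameter is at most $4\sqrt\pi$ for all $n$ and $d$.
\end{theorem}

Like Yang, we average over a family of paths and use a sublevel estimate for polynomials. In place of the K\"ahler potential, we apply the classical length--area method \cite[Chapter 4]{Ahlfors} to the pencil through $p$ and $p'$, which treats all degrees at once. We are not aware of an earlier bound that is uniform in $n$ and $d$.

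\subsection{Structure of the paper}
Sections~\ref{sec:inner} and~\ref{sec:measures} recall, with proofs, two standard facts on inner distances and on the map $\mu$. Section~\ref{sec:flow} constructs the normal flow. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and does not depend on anything after it. Theorem~\ref{thm:kahler} is proved in Section~\ref{sec:kahler}, and Theorem~\ref{thm:holder} in Section~\ref{sec:pencils}. We do not revisit the applications in \cite{ACL} to the regularity of roots and to condition numbers.

\section{A reminder on inner distances}\label{sec:inner}

A curve $\gamma:I\to K$ in a metric space $(K,\sfd)$ is of class $AC^2$ if there is $b\in L^2(I)$ with $\sfd(\gamma_s,\gamma_t)\leq\int_s^tb$ for all $s\leq t$. Its \emph{metric speed} $|\dot\gamma_t|:=\lim_{s\to t}\sfd(\gamma_s,\gamma_t)/|t-s|$ then exists almost everywhere and is the least such $b$ \cite[Theorem 1.1.2]{AGS}. We denote by $\din(x,y)$ the infimum of the lengths of the continuous curves from $x$ to $y$. The next lemma is standard, see \cite[Chapter 2]{BBI}.

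\begin{lemma}\label{lem:metric}
Let $(K,\sfd)$ be a compact metric space on which $\din$ is finite. Then $\din$ is a complete distance. Any $x,y\in K$ are joined by a Lipschitz curve $\gamma:I\to K$ with $\din(\gamma_s,\gamma_t)=|t-s|\,\din(x,y)$. This curve minimizes $\int_I|\dot\gamma_t|^2\,\dd t$ among the $AC^2$ curves from $x$ to $y$, and the minimum is $\din(x,y)^2$.
\end{lemma}

\begin{proof}
Curves can be reversed and concatenated, and $\din\geq\sfd$, so $\din$ is a distance. A curve of length $L$ has an $L$--Lipschitz parametrization on $I$. The Arzel\`a--Ascoli theorem therefore gives:
\begin{itemize}
\item[$(*)$] if $\sfd(y_k,y)\to0$ and $x$ is joined to $y_k$ by a curve of length $L_k$, with $L:=\liminf L_k<\infty$, then $x$ is joined to $y$ by an $L$--Lipschitz curve $I\to K$.
\end{itemize}
Taking $y_k=y$ and a minimizing sequence of curves, we get an $L$--Lipschitz curve $\gamma$ from $x$ to $y$ with $L=\din(x,y)$. Then $\din(\gamma_s,\gamma_t)\leq L|t-s|$ for all $s,t$, and the triangle inequality forces equality. The energy of $\gamma$ is at most $L^2$. By Cauchy--Schwarz, the energy of any competitor is at least the square of its length, hence at least $L^2$.

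Finally, a $\din$--Cauchy sequence $(y_k)$ has a $\sfd$--limit $y$. By $(*)$ we have $\din(y_j,y)\leq\liminf_k\din(y_j,y_k)$, which tends to $0$ as $j\to\infty$.
\end{proof}

\section{Measures and algebraic hypersurfaces}\label{sec:measures}

Let $\dd\ell$ be the $U(n+1)$--invariant probability measure on the space of lines in $\CP^n$. Crofton's formula \cite[Example 3.12(b)]{Howard} states that, for an open subset $A$ of a complex submanifold of dimension $n-1$,
\[
\int\#(A\cap\ell)\,\dd\ell=\frac{\vol(A)}{\vol(\CP^{n-1})}.
\]
The following lemma is proved as in \cite[Section 3]{ACL}, where \eqref{eq:crofton} is taken as the definition of $\mu$.

\begin{lemma}\label{lem:embedding}
For every $p\in P_{n,d}$,
\begin{equation}\label{eq:crofton}
\mu(p)=\frac1d\int\Big(\sum_{x\in Z(p)\cap\ell}m_x(p|_\ell)\,\delta_x\Big)\dd\ell,
\end{equation}
where $m_x(p|_\ell)$ is the multiplicity of $x$ as a zero of $p|_\ell$. The map $\mu:P_{n,d}\to\mathscr{P}_2(\CP^n)$ is continuous and injective, hence a homeomorphism onto a compact set.
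\end{lemma}

\begin{proof}
Factor $p$ as in \eqref{eq:mu}. By Bertini's theorem, the square--free polynomial $f_1\cdots f_k$ has only simple zeroes on almost every line $\ell$. Each of them is a smooth point of exactly one $Z(f_j)$, and $p|_\ell$ has multiplicity $m_j$ there. Crofton's formula now gives \eqref{eq:crofton}.

In particular $\mu(p)$ is a probability measure. Its support $Z(p)$ determines the $f_j$ up to scalars, and the masses $\mu(p)(Z(f_j))=m_j\deg(f_j)/d$ determine the $m_j$. So $\mu$ is injective. If $p_i\to p$, then on every line not contained in $Z(p)$ the zeroes of $p_i$ converge, with multiplicities, to those of $p$. Dominated convergence in \eqref{eq:crofton} shows that $\mu(p_i)\to\mu(p)$ weakly.
\end{proof}

\section{Symplectic geometry and the normal flow}\label{sec:flow}

For $p$ regular and $q\in H_{n,d}$, consider the vector field on $\C^{n+1}\setminus\{0\}$
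\begin{equation}\label{eq:field}
v_{p,q}(z):=-q(z)\,\frac{\overline{\nabla p(z)}}{\|\nabla p(z)\|^2},\qquad\text{which satisfies}\qquad q(z)+\dd_zp\,(v_{p,q}(z))=0.
\end{equation}
Since $v_{p,q}(\lambda z)=\lambda v_{p,q}(z)$ for $\lambda\in\C\setminus\{0\}$, it descends to a smooth vector field on $\CP^n$.

Let $z$ be a unit vector with $p(z)=0$. The vector $v_{p,q}(z)$ is Hermitian orthogonal to $\ker\dd_zp$. This kernel contains $T_{[z]}Z(p)$ and, by Euler's identity, also $z$. Hence $v_{p,q}(z)\in z^\perp$, and along $Z(p)$ we have
\begin{equation}\label{eq:normal}
\omega(v_{p,q},\cdot)|_{TZ(p)}=0\qquad\text{and}\qquad\langle v_{p,q_1},v_{p,q_2}\rangle=\frac{q_1\overline{q_2}}{\|\nabla p\|^2}.
\end{equation}
We denote the norm of $v_{p,q}$ in $L^2(\mu(p))$ by
\[
N(p,q):=\left(\int\frac{|q|^2}{\|\nabla p\|^2}\,\dd\mu(p)\right)^{1/2}=\big(\kappa^{-1}\h_p(q,q)\big)^{1/2}.
\]

\begin{proposition}[The normal flow]\label{prop:flow}
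Let $p_t\in H_{n,d}$, $t\in[a,b]$, be a smooth curve of regular polynomials. Let $\varphi_t$ be the flow on $\CP^n$ of $v_t:=v_{p_t,\dot p_t}$, with $\varphi_a=\mathrm{id}$. Then $\varphi_t$ maps $Z(p_a)$ onto $Z(p_t)$ and pushes $\mu(p_a)$ forward to $\mu(p_t)$. Consequently
\begin{equation}\label{eq:upper}
W_2(\mu(p_a),\mu(p_b))\leq\int_a^bN(p_t,\dot p_t)\,\dd t.
\end{equation}
\end{proposition}

\begin{proof}
Since $\|v_t(z)\|\leq C\|z\|$, the integral curves $z(t)$ of $v_t$ in $\C^{n+1}\setminus\{0\}$ exist on all of $[a,b]$. By \eqref{eq:field}, $p_t(z(t))$ is constant along each of them. Hence $\varphi_t(Z(p_a))=Z(p_t)$.

Let $\psi_t:Z(p_a)\to\CP^n$ be the restriction of $\varphi_t$. Cartan's formula, $\dd\omega=0$ and \eqref{eq:normal} give
\[
\frac{\dd}{\dd t}\psi_t^*\omega=\dd\,\psi_t^*\big(\omega(v_t,\cdot)\big)=0.
\]
The volume form of a smooth complex hypersurface is the restriction of $\omega^{n-1}/(n-1)!$ (Wirtinger's theorem, \cite[p.~31]{GH}). So $\varphi_t$ pushes $\mu(p_a)$ forward to $\mu(p_t)$.

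In particular $(\mathrm{id},\varphi_b)_\#\mu(p_a)$ is a transport plan. Since $\sfd_{\mathrm{FS}}(x,\varphi_b(x))\leq\int_a^b\|v_t(\varphi_t(x))\|\,\dd t$, Minkowski's inequality yields
\[
W_2(\mu(p_a),\mu(p_b))\leq\int_a^b\|v_t\circ\varphi_t\|_{L^2(\mu(p_a))}\,\dd t=\int_a^b\|v_t\|_{L^2(\mu(p_t))}\,\dd t.\qedhere
\]
\end{proof}

\section{The inner Wasserstein geometry of hypersurfaces}

\subsection{Finiteness, completeness and geodesics}\label{sec:main}
Write $z=(z_0,z')$ with $z'\in\C^n$. As $R\to\infty$, the compact sets
\[
B_R:=\big\{[z]\in\CP^n\,\big|\,|z_0|\geq R\|z'\|\big\},\qquad R>0,
\]
shrink to the point $[1,0,\ldots,0]$.

\begin{proposition}[The contraction is Lipschitz]\label{prop:contraction}
Suppose that $p\in H_{n,d}$ has no zero in $B_R$, and let $p_t(z):=p(z_0,tz')$. Then
\[
W_2(\mu(p_a),\mu(p_b))\leq R\,(b-a)\qquad\text{for all }0\leq a\leq b\leq1.
\]
\end{proposition}

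\begin{proof}
No $p_t$ is the zero polynomial, because $p_t(1,0,\ldots,0)=p(1,0,\ldots,0)\neq0$. So, by Lemma~\ref{lem:embedding}, the left--hand side is continuous in $(p,a,b)$. The hypothesis on $p$ is an open condition, and regular polynomials are dense. We may therefore assume that $p$ is regular and $a>0$.

For $t>0$ the polynomial $p_t$ is then regular, since it is obtained from $p$ by an invertible linear change of variables. Let $z$ be a unit vector with $p_t(z)=0$. Then $[z_0,tz']\in Z(p)$ lies outside $B_R$, so $|z_0|\leq Rt$. By the chain rule and Euler's identity,
\[
t\,\dot p_t(z)=\sum_{j=1}^nz_j\,\partial_jp_t(z)=-z_0\,\partial_0p_t(z).
\]
Thus $|\dot p_t|\leq R\,\|\nabla p_t\|$ on $Z(p_t)$. Hence $N(p_t,\dot p_t)\leq R$, and \eqref{eq:upper} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:embedding}, $K:=\mu(P_{n,d})$ is compact for $W_2$, and $\mu$ identifies admissible curves with $AC^2$ curves in $K$. Given $p,p'\in P_{n,d}$, choose a point outside $Z(p)\cup Z(p')$. After a unitary change of coordinates this point is $[1,0,\ldots,0]$, and for large $R$ neither polynomial has a zero in $B_R$. By Proposition~\ref{prop:contraction}, both $\mu(p)$ and $\mu(p')$ are joined to $\mu(z_0^d)$ by Lipschitz curves in $K$. So the inner distance of $K$ is finite. By Lemma~\ref{lem:metric} it equals $\Win$ and has all the stated properties.
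\end{proof}

\begin{remark}
The bound $|\dot p_t|\leq R\|\nabla p_t\|$ holds at every point of $Z(p_t)$. Replacing $L^2$ by $L^r$ in Lemma~\ref{lem:metric} and Proposition~\ref{prop:flow}, the same proof gives Theorem~\ref{thm:main} for the inner $r$--Wasserstein distance, for every $1\leq r<\infty$.
\end{remark}

\subsection{The K\"ahler structure and the metric speed}\label{sec:kahler}
We now show that \eqref{eq:upper} is an equality to first order.

\begin{lemma}\label{lem:firstorder}
Let $p_*$ be regular. As $p,p'\to p_*$ in $H_{n,d}$,
\[
W_2(\mu(p),\mu(p'))=N(p_*,p'-p)+o(\|p'-p\|_\infty).
\]
\end{lemma}

\begin{proof}
Put $q:=p'-p$ and $\varepsilon:=\|q\|_\infty$. We work in a small ball around $p_*$, where the gradients are uniformly bounded away from zero on the unit sphere. All implied constants depend only on this ball. The function $N$ is continuous, because $\mu$ is, and it is positively homogeneous in its second argument. Hence $N(p+tq,q)=N(p_*,q)+o(\varepsilon)$ uniformly in $t\in I$. The upper bound follows from \eqref{eq:upper} applied to the segment $p+tq$.

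For the lower bound, let $z$ be a unit vector with $p(z)=0$, and let $r(z)$ be the distance from $[z]$ to $Z(p')$. The normal flow of the segment carries $[z]$ to $Z(p')$ at speed $O(\varepsilon)$, so $r(z)=O(\varepsilon)$. A nearest point of $Z(p')$ has a unit representative $w$ with $\|w-z\|\leq r(z)$. By Taylor's formula,
\[
|q(z)|=|p'(z)-p'(w)|\leq\|\nabla p'(z)\|\,r(z)+O(\varepsilon^2)=\|\nabla p(z)\|\,r(z)+O(\varepsilon^2).
\]
Every transport plan between $\mu(p)$ and $\mu(p')$ is concentrated on $Z(p)\times Z(p')$. Therefore
\[
W_2(\mu(p),\mu(p'))\geq\|r\|_{L^2(\mu(p))}\geq N(p,q)-O(\varepsilon^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
(1) We have $\h_{\lambda p}(\lambda q_1,\lambda q_2)=\h_p(q_1,q_2)$ for $\lambda\neq0$. Moreover $\h_p(q,q)=0$ exactly when $q$ vanishes on $Z(p)$. A regular polynomial is square--free, so by the Nullstellensatz this means that $q\in\C p$. Thus $\h$ descends to a positive definite Hermitian form on the tangent spaces of $P_{n,d}\setminus\Delta_{n,d}$.

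Over this set $\pi_1$ is a proper holomorphic submersion. Integration along its fibers commutes with $\dd$, so $\sigma:=(\pi_1)_*\pi_2^*(\omega^n/n!)$ is a smooth closed $2$--form. By \eqref{eq:field}, the field $(q,v_{p,q})$ along the fiber over $p$ is tangent to $V$ and lifts $q$. Contracting with two such lifts and using \eqref{eq:normal}, we get
\[
\sigma_p(q_1,q_2)=\int_{Z(p)}\omega(v_{p,q_1},v_{p,q_2})\,\frac{\omega^{n-1}}{(n-1)!}=-\mathrm{Im}\,\h_p(q_1,q_2).
\]
A Hermitian form is determined by its imaginary part, so $\h$ is smooth and K\"ahler.

(2) Lift $\gamma$ to a $\mathscr{C}^1$ curve $p_t$ in $H_{n,d}$. By Lemma~\ref{lem:firstorder}, the curve $\mu(p_t)$ is locally Lipschitz, hence Lipschitz on $I$, and its metric speed is $N(p_t,\dot p_t)$ for every $t$.

(3) Let $\sfd_\h$ be the Riemannian distance of $\kappa^{-1}\mathrm{Re}\,\h$ on $P_{n,d}\setminus\Delta_{n,d}$. Read in an affine chart around $p_*$, Lemma~\ref{lem:firstorder} says that $W_2(\mu(p),\mu(p'))/\sfd_\h(p,p')\to1$ as distinct points $p,p'$ tend to $p_*$. Subdividing into short arcs, we see that every continuous curve avoiding $\Delta_{n,d}$ has the same length for $W_2$ and for $\sfd_\h$. In particular $W_2(\mu(p),\mu(p'))\leq\sfd_\h(p,p')$.

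Choose $c>0$ such that the $W_2$--ball of radius $3c$ around $\mu(p_*)$ misses the compact set $\mu(\Delta_{n,d})$. Let $p,p'$ be at $\sfd_\h$--distance less than $c$ from $p_*$. A curve from $p$ to $p'$ that meets $\Delta_{n,d}$ has $W_2$--length at least $2c>\sfd_\h(p,p')$. Such curves can be discarded, and so $\Win(p,p')=\sfd_\h(p,p')$. The last assertion follows because a locally Lipschitz map on a compact metric space is Lipschitz.
\end{proof}

\section{Pencils and compactness}\label{sec:pencils}

The hypersurfaces of a pencil pass through almost every point of $\CP^n$ exactly once. As a consequence, the area of a region of the pencil for the metric $\h$ is the volume that its hypersurfaces sweep out. We will estimate this volume and deduce that some curve in the region is short.

Let $\nu$ be the volume measure of $\CP^n$, normalized to have mass one. We view $|p|$ as a function on $\CP^n$ by evaluating at unit vectors. We need P\'olya's inequality (see \cite{Crane}): if $f\in\C[w]$ is monic of degree $d$, then $\{w\in\C\,|\,|f(w)|\leq r^d\}$ has area at most $\pi r^2$.

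\begin{lemma}\label{lem:sublevel}
If $\|p\|_\infty=1$ and $\delta>0$, then
\[
\int_{\{|p|\leq\delta\}}|p|^{-1/d}\,\dd\nu\leq2(n+1)\,\delta^{1/d}.
\]
\end{lemma}

\begin{proof}
After a unitary change of coordinates we have $p(1,0,\ldots,0)=1$, so $p$ is monic of degree $d$ in $z_0$. Put $A(r):=\nu(\{|p|\leq r^d\})$. The part of the unit ball of $\C^{n+1}$ lying over $\{|p|\leq r^d\}$ has volume $A(r)\,\pi^{n+1}/(n+1)!$. Its points satisfy $|p(z_0,z')|\leq r^d$ and $\|z'\|\leq1$. By P\'olya's inequality and Fubini's theorem, its volume is at most $\pi r^2\cdot\pi^n/n!$. Hence $A(r)\leq(n+1)r^2$. With $a:=\delta^{1/d}$, the integral in the statement equals
\[
\frac{A(a)}{a}+\int_0^a\frac{A(r)}{r^2}\,\dd r\leq2(n+1)\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
It suffices to prove the estimate when one of the two polynomials is regular. Indeed, the general case then follows from $\Win(p,p')\leq\Win(p,p'')+\Win(p',p'')$ by letting a regular $p''$ of norm one tend to $p'$. So assume that $p'$ is regular and not proportional to $p$, and put $\delta:=\|p-p'\|_\infty$.

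\smallskip
\textbf{Step 1: the area.} For $\zeta=s+i\theta$ in the strip $S:=\{|\theta|<\pi/2\}$, let
\[
p_\zeta:=p+e^\zeta p'.
\]
The pencil is not contained in $\Delta_{n,d}$, so $p_\zeta$ is regular for all but finitely many $\zeta\in S$. Whenever it is regular, put $\rho(\zeta):=N(p_\zeta,e^\zeta p')$.

On the open set $U:=\{\mathrm{Re}(p\,\overline{p'})<0\}\subset\CP^n$ consider the holomorphic function $F:=\log(-p/p'):U\to S$. Its fiber over $\zeta$ is $Z(p_\zeta)\setminus Z(p')$, and on this fiber
\[
\dd F=\frac{\dd p}{p}-\frac{\dd p'}{p'}=-\frac{\dd p_\zeta}{e^\zeta p'},\qquad\text{so that}\qquad\|\dd F\|=\frac{\|\nabla p_\zeta\|}{|e^\zeta p'|}.
\]
The integrand defining $\rho(\zeta)$ vanishes on $Z(p')$, hence $\kappa\,\rho(\zeta)^2=\int_{F^{-1}(\zeta)}\|\dd F\|^{-2}\,\dd\vol$. The normal Jacobian of $F$ is $\|\dd F\|^2$, and $\vol(\CP^n)/\kappa=\pi/(nd)$. The coarea formula therefore gives
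\[
\int_S\cosh(s/d)\,\rho^2\,\dd s\,\dd\theta=\frac{\pi}{nd}\int_U\cosh\Big(\frac{\mathrm{Re}\,F}{d}\Big)\dd\nu=\frac{\pi}{2nd}\int_U\left(\Big|\frac{p}{p'}\Big|^{1/d}+\Big|\frac{p'}{p}\Big|^{1/d}\right)\dd\nu.
\]
On $U$ we have $|p|^2+|p'|^2\leq|p-p'|^2\leq\delta^2$, so both $|p|$ and $|p'|$ are at most $\delta$. We bound the numerators by $\delta^{1/d}$ and apply Lemma~\ref{lem:sublevel} to the denominators, obtaining
\begin{equation}\label{eq:area}
\int_S\cosh(s/d)\,\rho^2\,\dd s\,\dd\theta\leq\frac{2\pi(n+1)}{nd}\,\delta^{2/d}\leq\frac{4\pi}{d}\,\delta^{2/d}.
\end{equation}

\smallskip
\textbf{Step 2: the length.} The strip has width $\pi$. By \eqref{eq:area} there is a $\theta$ such that $p_{s+i\theta}$ is regular for all $s\in\R$ and
\[
\int_\R\cosh(s/d)\,\rho(s+i\theta)^2\,\dd s\leq\frac4d\,\delta^{2/d}.
\]
The curve $s\mapsto\mu(p_{s+i\theta})$ tends to $\mu(p)$ as $s\to-\infty$ and to $\mu(p')$ as $s\to+\infty$. By \eqref{eq:upper} its length is at most $\int_\R\rho(s+i\theta)\,\dd s$. Since $\int_\R\dd s/\cosh(s/d)=\pi d$, the Cauchy--Schwarz inequality gives
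\[
\Win(p,p')^2\leq\pi d\cdot\frac4d\,\delta^{2/d}=4\pi\,\delta^{2/d}.
\]

This proves the estimate. It shows that $(P_{n,d},\Win)$ is a continuous image of the compact set $\{\|p\|_\infty=1\}$. The bound on the diameter follows from $\delta\leq2$.
\end{proof}

\end{document}
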